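\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Every Kolmogorov--Loveland stochastic sequence\\ computes a Martin-L\"of random sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
\noindent
We construct one total computable map that turns every Kolmogorov--Loveland stochastic sequence into a Martin-L\"of random sequence. It suffices that every algorithm that guesses bits of the input, in any order, errs with a frequency that stays away from zero. For unbiased stochastic inputs, $n$ random bits can be obtained from $(1+\varepsilon)n$ input bits.
\end{abstract}

\noindent
A bitsequence is dealt out to three referees. Each of them may consult the shares of the other two, and tries to guess bits of her own share, in any order she likes. All three report that they keep making mistakes at a positive rate. The sequence need not be random: it might come from a bent coin, or from something much less regular. Can we nevertheless compute a random sequence from it, knowing nothing else about its origin? We show that we can.

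\smallskip

A {\em predictor} is an algorithm that visits positions of a sequence one at a time. It chooses each position using the bits seen so far, and never visits a position twice. Before seeing a bit, it may guess its value. It may also compute forever without making another visit. A sequence is {\em unpredictable} if every predictor that guesses infinitely often on it satisfies
\[
  \liminf_{n\to\infty}\ \frac{\text{number of errors among the first $n$ guesses}}{n} \;>\; 0 .
\]
Allowing predictors to query an oracle $\gamma$ gives unpredictability {\em relative to}~$\gamma$.

A {\em selection rule} is a predictor whose guesses are all~$1$. Let $0<p<1$. A sequence is {\em Kolmogorov--Loveland stochastic} with parameter $p$, or simply {\em stochastic}, if for every selection rule that guesses infinitely often, the fraction of ones among the guessed bits tends to~$p$. This is the form that Kolmogorov~\cite{Kolmogorov} and Loveland~\cite{Loveland} gave to von Mises' frequency definition of randomness.\footnote{Restricting to total rules does not change the notion~\cite{Merkle}.}
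Stochastic sequences are unpredictable, because the guesses~$0$ and the guesses~$1$ of a predictor each define a selection rule. Martin-L\"of random sequences are stochastic with $p=1/2$, and the converse fails~\cite{Shen}.

\begin{theorem}\label{th:main}
  There exists a total computable functional that maps every unpredictable sequence to a Martin-L\"of random sequence. In particular, it does so for all stochastic sequences, whatever their parameter.
\end{theorem}

\noindent
For $p=1/2$, almost no bits need to be lost.\footnote{
  The factor $1+\varepsilon$ in Theorem~\ref{th:rate} cannot be replaced by $1+o(1)$. Suppose that $n$ output bits depend on $u(n)=(1+o(1))n$ input bits. Choose rapidly growing $n_k$ with $u(n_k)\le(1+k^{-3})n_k$. Toss independent coins, with bias $1/(k+2)$ at the positions between $u(n_{k-1})$ and $u(n_k)$. Since the biases tend to~$0$, the outcome is almost surely stochastic~\cite{Shen}. Almost surely its first $u(n_k)$ bits can also be compressed by a fraction $\Omega(k^{-2})$, and hence so can the first $n_k$ output bits.}

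\begin{theorem}\label{th:rate}
  For each $\varepsilon>0$ there exists a total computable functional that maps every stochastic sequence with $p=1/2$ to a Martin-L\"of random sequence, and whose first $n$ output bits depend only on the first $(1+\varepsilon)n$ input bits, for all large~$n$.
\end{theorem}

\noindent
To our knowledge, it was not known whether every stochastic sequence computes a Martin-L\"of random one, even by a reduction that depends on the sequence. We compare Theorem~\ref{th:main} with three lines of earlier work.

First, other weak forms of randomness do not allow extraction. Computable randomness does not, so total predictors that move from left to right are not enough.\footnote{
  Every high degree contains a computably random sequence~\cite{NST}, and some high degree is minimal~\cite{Cooper}. By van Lambalgen's theorem, half of a Martin-L\"of random sequence is noncomputable and does not compute the other half. Hence a minimal degree computes no Martin-L\"of random sequence.}
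Stochastic sequences with $p=1/2$ have effective dimension~$1$~\cite{MMNRS}, but this is not enough either. A sequence of dimension~$1$ may compute no Martin-L\"of random sequence~\cite{GreenbergMiller}, and may even have minimal degree~\cite{CodingPower}. Two independent sequences of positive dimension are known to yield one of dimension~$1$~\cite{Zimand}.

Secondly, the closest positive result concerns Kolmogorov--Loveland {\em randomness}, the stronger notion in which the referees bet money. This notion was recently separated from Martin-L\"of randomness~\cite{LiuMeng}. Merkle, Miller, Nies, Reimann and Stephan~\cite{MMNRS} proved that the odd or the even bits of a Kolmogorov--Loveland random sequence are Martin-L\"of random. Kjos-Hanssen and Webb~\cite{KHW} turned this into a single total functional. We use both ideas in our last step. They do not suffice for stochastic sequences, whose halves can both be far from random.

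Thirdly, the proof has a consequence that does not mention computability. Suppose that under a measure $\mu$, each bit takes each value with probability at least $\delta>0$, given any finitely many other bits. From such sources no fixed function extracts even one nearly unbiased bit~\cite{SV,RVW}. Yet the continuous map $\Psi$ constructed below sends every such $\mu$ to a measure that is absolutely continuous with respect to the uniform measure.\footnote{
  Draw $x$ from $\mu$ and, independently, draw $s$ uniformly. For a fixed oracle $\gamma$, each guess on $x$ or on $s$ is wrong with conditional probability at least $\delta$. So the assumption of Lemma~\ref{lem:schnorr} holds almost surely. For every null set there is an oracle $\gamma$ relative to which none of its elements is Schnorr random.}

\medskip
Van Lambalgen's theorem~\cite{vanLambalgen} says that a pair is Martin-L\"of random precisely when the first component is random and the second is random relative to the first. Weaker notions often violate this criterion. For computable and Schnorr randomness, the components of a random pair need not be random relative to each other~\cite{Yu}. Uniform relativization repairs the criterion for Schnorr randomness~\cite{MiyabeRute}, but Bauwens~\cite{Bauwens} showed that it does not for computable randomness. For unpredictability, the forward half of the criterion is immediate, since oracle queries can be answered by visits:
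\begin{equation}\label{eq:parts}\tag{*}
  \parbox{0.85\textwidth}{\em If a sequence is unpredictable relative to $\gamma$, and its positions are split into finitely many infinite computable sets, then each part is unpredictable relative to $\gamma$ and the other parts.}
\end{equation}
We use unpredictability only through~\eqref{eq:parts}. Thus the independence that van Lambalgen asks for, together with a very weak condition on frequencies, already has the full computational power of Martin-L\"of randomness. Even less is needed: each predictor that we construct to reach a contradiction makes at most $2\sqrt n$ errors among its first $n$ guesses, for infinitely many~$n$.

\section*{Proof}

We first construct a map $\Psi$ whose output can fail a finite test only if some block of the input is determined by the blocks that follow it. We do not know which block this is, and trying all of them would cause too many errors. A second referee removes this obstacle, and the output becomes Schnorr random. With a third referee we reach Martin-L\"of randomness.

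Logarithms are in base~$2$. For $i\ge1$, let $B_i$ be the set of strings of length $2i^4$. Its elements are called {\em blocks}. A {\em word of height} $i$ is a string $z_1\dots z_i$ with $z_l\in B_l$ for all~$l$. Infinite sequences are cut into blocks in the same way.

The map $\Psi$ emits one bit after every second block. It maps the empty word to the empty string. For a word $z$ of height $i-1$ and $a\in B_i$, let
\[
  \Psi(za)=
  \begin{cases}
    \Psi(z) & \text{if $i$ is odd,}\\
    \Psi(z)\,E_i(za) & \text{if $i$ is even,}
  \end{cases}
\]
where $E_i$ is a function with values in $\{0,1\}$ that we still have to choose. This also defines $\Psi$ on infinite sequences, and $n$ output bits depend on the first $O(n^5)$ input bits.

Let $j\ge1$. A {\em $j$-tree of height} $j-1$ is a set consisting of one word of height $j-1$. For $i\ge j$, a {\em $j$-tree of height} $i$ is a set
\[
  T_0a_0\;\cup\;T_1a_1,
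\]
where $T_0$ and $T_1$ are $j$-trees of height $i-1$, possibly equal, and $a_0,a_1$ are different elements of~$B_i$. Such a tree branches from right to left, and has $2^{i-j+1}$ elements.

The next lemma says that the image of a tree is large, with a bound that does not depend on the height.\footnote{
  A tree is a block source in the sense of Chor and Goldreich, read backwards. It is known that block sources can be condensed to a bounded entropy gap~\cite{DMOZ,GLZ}. We need one map that serves all heights and produces its output from left to right, so we give a direct proof. It uses the method of types.}

\begin{lemma}\label{lem:trees}
  The functions $E_i$ can be chosen computably such that the following holds for some positive integer~$C$. For all $j$ and every $j$-tree $T$ of height $r$, the set $\Psi(T)$ contains at least a fraction $2^{-C2^j}$ of the strings of length $\lfloor r/2\rfloor$.
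\end{lemma}

\begin{proof}
  Let $T$ be a nonempty set of words of height~$i$. Let $H(T)$ be the Shannon entropy of $\Psi(z)$ for a uniformly random $z\in T$, and let
  \[
    D(T)=\lfloor i/2\rfloor-H(T), \qquad w(T)=2^{|T|\,D(T)}.
  \]
  If $\Psi$ takes its values on $T$ with multiplicities $c_1,\dots,c_m$, then
  \[
    w(T)=2^{|T|\lfloor i/2\rfloor}\prod_l (c_l/|T|)^{c_l},
  \]
  so $w(T)$ is rational. Since $H(T)\le\log|\Psi(T)|$, it suffices to obtain $D(T)\le C2^j$ for all $j$-trees.

  Let $W_{j,i}$ be the sum of $w(T)$ over all $j$-trees of height~$i$. For $j\le i$, let $S_{j,i}$ be the sum of $w(Ta)$ over all $j$-trees $T$ of height $i-1$ and all $a\in B_i$. The two halves of a tree $T_0a_0\cup T_1a_1$ are disjoint and have equal size. By concavity of entropy,
  \[
    w(T_0a_0\cup T_1a_1)\le w(T_0a_0)\,w(T_1a_1),
    \qquad\text{and hence}\qquad W_{j,i}\le S_{j,i}^2 .
  \]
  Let $b_i=2i^4+i2^{i/2}+i$. By induction on $i$, we choose the functions such that
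  \begin{equation}\label{eq:step}
    S_{j,i}\le 2^{b_i}\,W_{j,i-1}\qquad\text{for all } j\le i.
  \end{equation}
  For odd $i$ this holds because $w(Ta)=w(T)$ and $|B_i|=2^{2i^4}$.

  Let $i$ be even, and choose the values of $E_i$ by independent fair coin tosses. Fix a $j$-tree $T$ of height $i-1$ and $a\in B_i$. Partition $T$ according to the value of~$\Psi$. There are at most $2^{i/2}$ classes. The ratio $w(Ta)/w(T)$ is a product of independent factors, one for each class. If a class has $c$ elements, and $E_i(za)=1$ for $k$ of them, its factor is $2^c(k/c)^k(1-k/c)^{c-k}$, where $0^0=1$. The expected value of this factor is
  \[
    \sum_{k=0}^c\binom ck (k/c)^k(1-k/c)^{c-k}\;\le\;c+1\;\le\;2^i,
  \]
  because each term is a binomial probability and $c\le|T|\le2^{i-1}$. Thus the expected value of $S_{j,i}$ is at most $2^{b_i-i}\,W_{j,i-1}$. By Markov's inequality, the probability that~\eqref{eq:step} fails for some $j\le i$ is at most $i2^{-i}<1$. Condition~\eqref{eq:step} is decidable, so we find $E_i$ by exhaustive search.

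  We now have $\log W_{j,i}\le 2(b_i+\log W_{j,i-1})$, that is,
  \[
    \frac{\log W_{j,i}}{2^{i-j+1}}\;\le\;\frac{\log W_{j,i-1}}{2^{i-j}}+b_i2^{j-i}.
  \]
  Trees of height $j-1$ are singletons, so $\log W_{j,j-1}\le j+\sum_{l<j}2l^4\le 2j^5$. For a $j$-tree $T$ of height $r$ we conclude that
  \[
    D(T)\;=\;\frac{\log w(T)}{2^{r-j+1}}\;\le\;\frac{\log W_{j,r}}{2^{r-j+1}}\;\le\;2j^5+2^j\sum_{i\ge1}b_i2^{-i}.
  \]
  The series converges, so this is at most $C2^j$ for a suitable~$C$.
\end{proof}

\noindent
We fix $\Psi$ and $C$ as in this lemma.

\begin{lemma}\label{lem:targets}
  Let $j\le r$, and let $V$ contain less than a fraction $2^{-C2^j}$ of the strings of length $\lfloor r/2\rfloor$. From $j$, $r$ and $V$ one can compute functions $g_i\colon B_{i+1}\times\dots\times B_r\to B_i$, for $j\le i\le r$, with the following property. If $\Psi(z_1\dots z_r)\in V$, then
  \[
    z_i=g_i(z_{i+1}\dots z_r)\qquad\text{for some $i$ with } j\le i\le r .
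  \]
\end{lemma}

\begin{proof}
  Let $j-1\le i\le r$. Call $\tau\in B_{i+1}\times\dots\times B_r$ {\em full} if there is a $j$-tree $T$ of height $i$ with $\Psi(T\tau)\subseteq V$. This is decidable.

  Suppose that $i\ge j$ and $\tau$ is not full. Then at most one $a\in B_i$ makes $a\tau$ full, since the trees for two different blocks would combine into a tree for~$\tau$. Let $g_i(\tau)$ be this block $a$ if it exists. In all other cases let $g_i(\tau)$ consist of zeros.

  If $\Psi(z_1\dots z_r)\in V$, then $z_j\dots z_r$ is full, as witnessed by the tree $\{z_1\dots z_{j-1}\}$. By Lemma~\ref{lem:trees}, the empty string is not full. Hence for some $i$ with $j\le i\le r$, the string $z_i\dots z_r$ is full and $z_{i+1}\dots z_r$ is not. This $i$ is as required.
\end{proof}

The {\em measure} of a set of strings is the uniform measure of the sequences that have a prefix in it. A sequence is {\em Schnorr random relative to} $\gamma$ if, for every $\gamma$-computable sequence of finite sets $V_k$ of measure at most $2^{-k}$, it has a prefix in only finitely many of them. Here the sets are given as explicit lists. This is equivalent to the usual definition~\cite{DH}, but we only need it in this form.

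In the next lemma, the sequence $s$ is not an input of~$\Psi$. It only tells the first referee where to look.

\begin{lemma}\label{lem:schnorr}
  Suppose that $x$ is unpredictable relative to $(s,\gamma)$, and that $s$ is unpredictable relative to $(x,\gamma)$. Then $\Psi(x)$ is Schnorr random relative to~$\gamma$.
\end{lemma}

\begin{proof}
  Assume that $\Psi(x)$ has a prefix in infinitely many sets $V_k$ as in the definition.

  \medskip
  \noindent
  {\em Rounds.} We group the sets $V_k$ into rounds, in the way that a null set is split into two small sets in~\cite{Bartoszynski}. Using $\gamma$, we compute numbers $j_t$ and $r_t$ for $t\ge1$, and we write $k_t=C2^{j_t}+2$. Let $j_1=1$ and $j_2=2$. When $j_{t+1}$ is known, we choose
  \begin{itemize}
    \item $r_t\ge j_t$ such that all strings in the sets $V_k$ with $k<k_{t+1}$ have length at most $r_t/2$,
    \item $j_{t+2}>j_{t+1}$ larger than the length of a word of height~$r_t$.
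  \end{itemize}
  Let $A_t$ be the set of strings of length $\lfloor r_t/2\rfloor$ that have a prefix in some $V_k$ with $k_t\le k<k_{t+1}$. Its measure is at most $2^{1-k_t}<2^{-C2^{j_t}}$. Call round $t$ {\em successful} if $\Psi(x)$ has a prefix in~$A_t$.

  Infinitely many rounds are successful. Choose a parity for which this is still true, and discard all rounds of the other parity. Since $j_{t+2}>r_t$, the intervals $[j_t,r_t]$ of the remaining rounds are disjoint. We call their elements {\em levels}.

  Let $x_1,x_2,\dots$ be the blocks of~$x$. For each round $t$, apply Lemma~\ref{lem:targets} to $j_t$, $r_t$ and~$A_t$. The {\em target} of a level $i\in[j_t,r_t]$ is the block
  \[
    v_i=g_i(x_{i+1}\dots x_{r_t}).
  \]
  Every successful round has a level $i$ with $x_i=v_i$.

  \medskip
  \noindent
  {\em Samples.} Cut $s$ into pieces $s_1,s_2,\dots$, where $s_i$ has length~$i^4$. Group the $2i^4$ positions of $x_i$ into $i^4$ consecutive pairs. Each bit of $s_i$ chooses one position from the corresponding pair. The chosen positions form the {\em sample}. Level $i$ {\em passes} if $x_i$ and $v_i$ agree on the sample. It is {\em misleading} if it passes although $x_i$ and $v_i$ differ in at least $i^2$ pairs.

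  We show that only finitely many levels are misleading. Consider the following predictor for $s$ with oracle $(x,\gamma)$. It treats the levels in increasing order. At level $i$ it computes $x_i$ and $v_i$, and goes through the pairs in which they differ in exactly one position. For each such pair, it guesses that the bit of $s_i$ chooses the position where they agree. After an error, it abandons the level and starts the next one.

  This predictor makes at most one error per level. At a misleading level $i$, no pair differs in both positions, and the predictor makes at least $i^2$ guesses, all of them correct. At the end of this level it has made $n\ge i^2$ guesses in total, with at most $i\le\sqrt n$ errors. Since $s$ is unpredictable relative to $(x,\gamma)$, this happens only finitely often.

  \medskip
  \noindent
  {\em A predictor for $x$.} It has oracle $(s,\gamma)$ and treats the rounds in increasing order. In round $t$ it goes through the levels {\em downwards}, for $i=r_t,r_t-1,\dots,j_t$. When it arrives at level $i$, it has seen all of $x_{i+1}\dots x_{r_t}$, so it can compute~$v_i$. It then reads the sample of $x_i$ without guessing.
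  \begin{itemize}
    \item If the level does not pass, it reads the rest of $x_i$ without guessing, and goes down one level.
    \item If the level passes, it guesses the other $i^4$ bits of $x_i$ according to $v_i$, and ends the round.
  \end{itemize}
  Let $t$ be a successful round that is so late that none of its levels is misleading. A level with $x_i=v_i$ passes, so the predictor guesses at some level $i\ge j_t$ of this round. It makes $i^4$ guesses there, with fewer than $i^2$ errors. All its earlier guesses concern the blocks $x_1,\dots,x_{r_{t-2}}$, so there are fewer than $j_t\le i$ of them. At the end of the round it has made $n\ge i^4$ guesses in total, with at most $2i^2\le2\sqrt n$ errors.

  This happens for infinitely many $t$, which contradicts the unpredictability of $x$ relative to $(s,\gamma)$.
\end{proof}

We fix a universal Martin-L\"of test with oracle~\cite{DH}. This is a machine that, for every oracle $\gamma$, enumerates sets of strings $U^\gamma_k$ of measure at most~$2^{-k}$, such that a sequence fails to be Martin-L\"of random relative to $\gamma$ exactly when it has a prefix in every~$U_k^\gamma$. Having a prefix in infinitely many of these sets already implies non-randomness. We assume that in $n$ steps the machine queries only the first $n$ bits of~$\gamma$.

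\begin{proof}[Proof of Theorem~\ref{th:main}.]
  For later use, we prove the relativized statement. We construct a functional $\Phi$ that is total for all inputs and oracles, such that $\Phi^\gamma(\alpha)$ is Martin-L\"of random relative to $\gamma$ whenever $\alpha$ is unpredictable relative to~$\gamma$.

  Split $\alpha$ into $x$, $x'$ and $s$, according to the position modulo~$3$. Let $y=\Psi(x)$ and $y'=\Psi(x')$. By~\eqref{eq:parts} and Lemma~\ref{lem:schnorr}, $y$ is Schnorr random relative to $(x',\gamma)$, and $y'$ is Schnorr random relative to $(x,\gamma)$.

  \medskip
  We show that $y$ or $y'$ is Martin-L\"of random relative to $\gamma$, by the comparison of waiting times from~\cite{MMNRS}. Suppose that neither is. Let $t_k$ be the first step at which a prefix of $y$ appears in $U^\gamma_k$, and define $t'_k$ likewise for~$y'$. By symmetry, we may assume that $t_k\le t'_k$ for infinitely many~$k$. Let $V_k$ be the finite part of $U_k^\gamma$ that appears within $t'_k$ steps. These sets are computable from $(x',\gamma)$, and $y$ has a prefix in infinitely many of them. This contradicts the Schnorr randomness of~$y$.

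  \medskip
  It remains to choose between $y$ and $y'$, which we do as in~\cite{KHW}. The functional keeps a counter $k$, initially~$0$. The {\em candidate} is $y$ when $k$ is even and $y'$ when $k$ is odd. At step~$n$, the functional outputs the $n$th bit of the candidate. It then increments $k$ if a prefix of the candidate of length at most $n$ appears in $U_k^\gamma$ within $n$ steps.

  If the counter were unbounded, both $y$ and $y'$ would have prefixes in infinitely many sets $U_k^\gamma$, and neither would be random. So the counter reaches a final value~$k$. The final candidate has no prefix in $U_k^\gamma$, and hence is Martin-L\"of random relative to~$\gamma$. The output differs from it in finitely many bits, so it is random too.

  Note that the first $n$ output bits depend only on the first $O(n^5)$ bits of $\alpha$ and the first $n$ bits of~$\gamma$.
\end{proof}

For Theorem~\ref{th:rate}, we apply $\Phi$ to a sparse part of the input, and use the result as the seed of an ordinary extractor for the remaining part. We need one result from~\cite{MMNRS}: if $\rho$ is stochastic with $p=1/2$, then the Kolmogorov complexity of its first $n$ bits is at least $n-o(n)$. We also need the following standard fact on samplers, see~\cite{Zuckerman}.

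\begin{lemma}\label{lem:sampler}
  Given $m\le\ell$ and $i$, let $e=2i+\lceil\log(\ell+1)\rceil$. One can compute a function $G\colon\{0,1\}^\ell\times\{0,1\}^e\to\{0,1\}^m$ with the following property. For every $f\colon\{0,1\}^m\to[0,1]$, there are fewer than $2^m$ strings $u$ for which the average of $f(G(u,y))$ over $y$ exceeds the average of $f$ by more than~$2^{-i}$.
\end{lemma}

\begin{proof}
  Choose $G$ at random. Fix a set $A$ of $2^m$ strings of length $\ell$, and a set $F\subseteq\{0,1\}^m$. By Hoeffding's inequality, the fraction of pairs $(u,y)\in A\times\{0,1\}^e$ with $G(u,y)\in F$ exceeds $|F|2^{-m}+2^{-i}$ with probability at most $\exp(-2(\ell+1)2^m)$. There are at most $2^{(\ell+1)2^m}$ choices of $(A,F)$. So for some $G$ this excess never occurs, and we find such a $G$ by search.

  Every $f$ is an average of indicator functions. Hence, for every $A$, the average of $f(G(u,y))$ over $A\times\{0,1\}^e$ exceeds the average of $f$ by at most~$2^{-i}$. So no set $A$ consists only of strings $u$ as in the statement.
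\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}.]
  Choose a rational $\eta\in(0,1)$ with $(1+\eta)/(1-\eta)<1+\varepsilon$. Let
  \[
    \ell_i=\lceil(1+\eta)^i\rceil,\qquad m_i=\lfloor(1-\eta)\ell_i\rfloor,\qquad L_i=\ell_1+\dots+\ell_i .
  \]
  Let $G_i$ and $e_i=O(i)$ be given by Lemma~\ref{lem:sampler} for $m_i$, $\ell_i$ and~$i$.

  Let $\sigma$ consist of the bits of the input $\alpha$ whose positions are squares, and let $\rho$ consist of the other bits. Let $y=\Phi^\rho(\sigma)$. Cut $\rho$ into pieces $\rho_i$ of length $\ell_i$, and $y$ into pieces $y_i$ of length~$e_i$. The output is
  \[
    G(\rho,y)=G_1(\rho_1,y_1)\,G_2(\rho_2,y_2)\dots
  \]

  We first bound the number of input bits used. The pieces $y_1,\dots,y_i$ have $O(i^2)$ bits, and depend only on the first $O(i^{20})$ bits of~$\alpha$. Hence the $i$th piece of the output depends only on the first $(1+o(1))L_i$ bits of~$\alpha$. It is preceded by $(1-\eta-o(1))L_{i-1}$ output bits, and $L_i/L_{i-1}$ tends to $1+\eta$. The bound in the theorem follows.

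  \medskip
  Now let $\alpha$ be stochastic with $p=1/2$. Then $\rho$ is stochastic as well. By~\eqref{eq:parts}, $\sigma$ is unpredictable relative to $\rho$, so $y$ is Martin-L\"of random relative to~$\rho$.

  Let $U_k$ be the universal test without oracle, and fix~$k$. For a string $u$ of length $\ell_i$, let $q_i(u)$ be the probability that
  \[
    G_1(\rho_1,\tilde y_1)\dots G_{i-1}(\rho_{i-1},\tilde y_{i-1})\,G_i(u,\tilde y_i)\,\omega
  \]
  has a prefix in $U_k$, where the strings $\tilde y_1,\dots,\tilde y_i$ and the infinite sequence $\omega$ are uniform and independent. Let $Q_i=q_i(\rho_i)$.

  Let $i\ge2$, and let $f(v)$ be the same probability with the string $v$ in place of $G_i(u,\tilde y_i)$. The average of $f$ is~$Q_{i-1}$. By Lemma~\ref{lem:sampler}, fewer than $2^{m_i}$ strings $u$ satisfy $q_i(u)>Q_{i-1}+2^{-i}$. We claim that for all large $i$ and all $k\le L_i+i$,
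  \begin{equation}\label{eq:Q}
    Q_i\le Q_{i-1}+2^{1-i}.
  \end{equation}
  Suppose that this fails for $i$ and~$k$. Let $a$ be $Q_{i-1}$ rounded up to a multiple of~$2^{-i}$. From $i$, $k$, $a$ and $\rho_1\dots\rho_{i-1}$, we can enumerate the strings $u$ with $q_i(u)>a+2^{-i}$. There are fewer than $2^{m_i}$ of them, and $\rho_i$ is one. Thus $\rho_1\dots\rho_i$ has complexity at most
  \[
    L_{i-1}+m_i+O(i)\;\le\;L_i-\eta\ell_i+O(i).
  \]
  Since $\ell_i=\Omega(L_i)$, the complexity bound from~\cite{MMNRS} excludes this for large~$i$. The claim is proven.

  Let $j$ be large and $k=L_j+j$. The first $j$ pieces of the output have at most $L_j$ bits, so $Q_j\le2^{L_j}2^{-k}=2^{-j}$. By~\eqref{eq:Q}, we have $Q_i\le3\cdot2^{-j}$ for all $i\ge j$. Therefore the set
  \[
    \{\tilde y: G(\rho,\tilde y)\text{ has a prefix in }U_{L_j+j}\}
  \]
  has measure at most $3\cdot2^{-j}$. These sets are effectively open relative to $\rho$, uniformly in~$j$. Since $y$ is Martin-L\"of random relative to $\rho$, it lies outside one of them. So $G(\rho,y)$ has no prefix in some $U_k$, and it is Martin-L\"of random.
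\end{proof}

\end{document}
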